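\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\bit}{bit}

\begin{document}

\title[Induced arithmetic removal in groups of prime order]{On the failure of induced arithmetic removal in groups of prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fox, Tidor and Zhao conjectured that the induced arithmetic removal lemma extends from vector spaces over a fixed finite field to all abelian groups, once patterns of infinite complexity and trivial solutions are set aside. We show that this fails in cyclic groups of prime order, for a finite family of translation-invariant patterns of complexity 1. Given $\eta>0$, we construct such a family and, for infinitely many primes $p$, a colouring of $\mb{Z}_p$ in which each pattern has density at most $p^{-c}$, while every colouring that agrees with it on even $1\%$ of the group contains one of the patterns with density at least $p^{-\eta}$. The same holds on $\mb{F}_p^n$, uniformly in $n$. The obstruction is that morphisms from these groups need not lift through fibrations of tori. The main step is to show that finitely many forbidden patterns can force such lifts to exist.
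\end{abstract}

\maketitle

\section{Introduction}

\noindent The arithmetic removal lemma says that a set with few solutions to a linear system can be made free of solutions by deleting few elements. It was proved for one equation in any finite abelian group by Green \cite{Green}, and for systems over finite fields by Kr\'al', Serra and Vena \cite{KSV} and by Shapira \cite{Shapira}, with bounds independent of the field. In the \emph{induced} version of the problem one forbids coloured configurations, and one must recolour points instead of deleting them. This is harder, because recolouring can create new configurations. For graphs the induced removal lemma is due to Alon, Fischer, Krivelevich and Szegedy \cite{AFKS}. The arithmetic problem goes back to \cite[Conjecture 5.3]{Shapira}; see also \cite{AFZ}.

Over a fixed finite field the problem is now well understood. Bhattacharyya, Grigorescu and Shapira \cite{BGS} treated patterns of complexity 1 over $\mb{F}_2$. Bhattacharyya, Fischer, Hatami, Hatami and Lovett \cite{BFHHL} treated translation-invariant patterns of bounded complexity over $\mb{F}_p$. Fox, Tidor and Zhao \cite{FTZ} treated all patterns of complexity 1, Tidor and Zhao \cite{TZ} removed the restriction on complexity, and Gladkova \cite{Gladkova} showed that no exceptional copies need remain for partition-regular patterns of complexity 1. To discuss other groups, let us fix the terminology.

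\begin{defn}
An \emph{$r$-coloured pattern} $H$ consists of integer linear forms $L_1,\ldots,L_m$ in $d$ variables and colours $c_1,\ldots,c_m\in[r]$. Let $G$ be a finite abelian group. A \emph{copy} of $H$ in $f:G\to[r]$ is a point $x\in G^d$ with $f(L_i(x))=c_i$ for all $i$, and $t(H,f)$ denotes the density of the copies in $G^d$. The pattern is \emph{translation-invariant} if the coefficients of each form sum to 1. It has \emph{complexity 1} if, on the groups $\mb{Z}_p^n$ with $p$ large, the average $\mb{E}_x\prod_i f_i(L_i(x))$ of 1-bounded functions tends to 0 uniformly as $\min_i\|\wh{f_i}\|_\infty\to0$.
\end{defn}

\noindent Fox, Tidor and Zhao conjectured that induced removal holds for integer patterns in arbitrary abelian groups \cite[\S1]{FTZ}. They left the precise statement open, because they had found two kinds of exception. The first consists of patterns of infinite complexity, such as $x=2y$ in $\mb{Z}_N$. The second consists of trivial solutions, such as $x=y=z=0$ for the equation $x+y+z=0$. Translation-invariant patterns of complexity 1 avoid both exceptions over a fixed finite field, and groups of large prime order avoid any degeneracy caused by the coefficients. The following is therefore a basic case of the conjecture.

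\begin{question}\label{Q:main}
Let $\mc{H}$ be a finite family of translation-invariant patterns of complexity 1 and let $\varepsilon>0$. Is there $\delta>0$ such that, for every large prime $p$, every $f:\mb{Z}_p\to[r]$ with $t(H,f)\le\delta$ for all $H\in\mc{H}$ can be changed on at most $\varepsilon p$ points so that only trivial copies remain?
\end{question}

\noindent Our main result answers this negatively.

\begin{theorem}\label{thm:main}
For all $\varepsilon,\eta>0$ there are $r\in\mb{N}$, $c>0$, a finite family $\mc{H}$ of $r$-coloured translation-invariant patterns of complexity 1, and an infinite set $\mc{P}$ of primes, with the following property. For every $p\in\mc{P}$ and $n\ge1$ there is a colouring $f:\mb{Z}_p^n\to[r]$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $t(H,f)\le p^{-c}$ for every $H\in\mc{H}$;
\item if $g:\mb{Z}_p^n\to[r]$ agrees with $f$ on at least $\varepsilon p^n$ points, then $t(H,g)\ge p^{-\eta}$ for some $H\in\mc{H}$.
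\end{enumerate}
\end{theorem}

\noindent The lower bound in (ii) makes the answer insensitive to the meaning of ``trivial''.

\begin{corollary}\label{cor:main}
Let $0<\eta<1/2$. Question \ref{Q:main} has a negative answer even if we call trivial every copy that meets a set of at most $p^{1-2\eta}$ points, or that satisfies one of at most $p^{1-2\eta}$ non-trivial linear equations, where these may be chosen after the recolouring.
\end{corollary}

\noindent Indeed, such copies have density $O(p^{-2\eta})$. In particular, the weaker formulation suggested in \cite{FTZ}, in which only generic copies are removed, also fails in $\mb{Z}_p$. Taking $n$ large in Theorem \ref{thm:main}, we see moreover that the constant $\delta$ in the removal lemmas of \cite{BFHHL,FTZ} must depend on $p$, even for one fixed family of integer patterns. This contrasts with the non-induced case.

The idea behind the proof comes from the work of Candela, Gonz\'alez-S\'anchez and Szegedy \cite{CGS}. They identify the nilspaces that model functions on $\mb{F}_p^n$ through a lifting property. For fixed $p$, a finite-rank nilspace that receives a sufficiently equidistributed morphism from $\mb{F}_p^n$ is \emph{$p$-homogeneous}. Its structure groups are then annihilated by $p$, and morphisms from $\mb{F}_p^n$ lift through fibrations between such nilspaces \cite[Theorems 1.3 and 1.7, Proposition 1.5]{CGS}. Lifting is what one wants in an induced removal argument, where a coarse model of a colouring must be refined until it has no errors.

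We apply this point of view with $p\to\infty$, where the lifting property is lost. Multiplication by $N$ is a fibration of the 1-step nilspace $\mb{T}=\mb{R}/\mb{Z}$. A non-zero character $\theta$ of $\mb{Z}_p^n$ \emph{lifts} through it, meaning that $\theta=N\xi$ for some character $\xi$, if and only if $p\nmid N$. We construct finitely many patterns whose absence forces a colouring to record lifts of $\theta$ through infinitely many such fibrations, on regions of decreasing density. For a large prime $p$ the first many lifts exist, so the patterns can be made rare. If $p$ divides one of the later degrees $N$, they cannot be removed. Only tori are needed for this, so we assume no nilspace theory.

Several other ingredients are borrowed. Encoding computations in tilings goes back to Wang and Berger \cite{Berger}. Forcing an infinite array of dyadic cells by finitely many density constraints is an idea from the theory of finitely forcible graph limits; see Cooper, Kr\'al' and Martins \cite{CKM}. The primes in $\mc{P}$ are supplied by a theorem of Oliveira and Santhanam \cite{OS}, which is the only deep result that we use.

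In Section \ref{sec:strategy} we reduce Theorem \ref{thm:main} to two propositions and prove the first. In Section \ref{sec:tests} we show that patterns of complexity 1 can detect linear inequalities between characters. In Section \ref{sec:forcing} we use this to prove the second proposition. Two standard lemmas are proved in Appendix \ref{app}.

\section{Removal and the lifting of morphisms}\label{sec:strategy}

\noindent Throughout the paper $G=\mb{Z}_p^n$, and a \emph{character} is a homomorphism $G\to\mb{T}$. We write $\theta_0$ for the character $x\mapsto x_1/p$. The degrees of our fibrations will be specified by tilings.

\begin{defn}
A \emph{tile system} consists of a finite set $\Sigma$ of symbols, lists of the pairs of symbols allowed as horizontal and as vertical neighbours, lists of the symbols allowed on each of the four sides of a square, a map $\bit:\Sigma\to\{0,1\}$, and an integer $j_0\ge1$. A \emph{tiling of level $j$} is a map $T:[2^j]^2\to\Sigma$ that obeys these lists. We require that a tiling of each level $j\ge j_0$ exists. The \emph{output} of $T$ is the integer read from its top row,
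\[
N(T)=\sum_{a=1}^{2^j-1}\bit\big(T(a,2^j)\big)\,2^{a-1}.
\]
\end{defn}

\noindent The first proposition provides tilings whose outputs have a very large prescribed prime factor.

\begin{proposition}\label{prop:primes}
For every $A\in\mb{N}$ there is a tile system with the following property. For infinitely many $j$ there is a prime $p\in[2^{A(j-1)},2^{Aj})$ which divides the output of every tiling of level $j$, and divides the output of no tiling of level $i$ with $j_0\le i<j$.
\end{proposition}

\noindent The second says that finitely many patterns can force $\theta_0$ to lift through multiplication by these outputs.

\begin{proposition}\label{prop:forcing}
There is an absolute constant $B$ such that, for every tile system and every $\varepsilon>0$, there are $r,j_1\in\mb{N}$ and a finite family $\mc{H}$ of $r$-coloured translation-invariant patterns of complexity 1 for which the following holds. Let $j\ge j_1$, let $p\ge2^{Bj}$ be prime, and let $n\geq 1$. Suppose that for each $i$ with $j_0\le i<j$ some tiling of level $i$ has output prime to $p$. Then there is $f:G\to[r]$ such that
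\begin{enumerate}[label=\textup{(\roman*)}]
\item $t(H,f)\le2^{1-j}$ for every $H\in\mc{H}$;
\item if $g:G\to[r]$ agrees with $f$ on at least $\varepsilon|G|$ points and $t(H,g)\le2^{-Bj}$ for every $H\in\mc{H}$, then $\theta_0=N(T)\,\xi$ for some tiling $T$ of level $j$ and some character $\xi$.
\end{enumerate}
\end{proposition}

\noindent Let us first see how these results combine.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\eta\le1$. Take the tile system given by Proposition \ref{prop:primes} for $A=\lceil2B/\eta\rceil$, and let $\mc{H}$ be the family given by Proposition \ref{prop:forcing}. Let $j$ and $p$ be as in Proposition \ref{prop:primes}, with $j$ large. Then $2^{Bj/\eta}\le p<2^{Aj}$, so we obtain a colouring $f$ with
\[
t(H,f)\le 2p^{-1/A}\le p^{-1/(2A)}\qquad\text{for all }H\in\mc{H}.
\]
Suppose that $g$ agrees with $f$ on at least $\varepsilon|G|$ points and that $t(H,g)<p^{-\eta}\le2^{-Bj}$ for all $H\in\mc{H}$. Then $\theta_0=N(T)\xi$ with $p\mid N(T)$. Every character of $G$ is annihilated by $p$, so $\theta_0=0$, a contradiction.
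\end{proof}

\subsection{Proof of Proposition \ref{prop:primes}}
We use the following result. Its subexponential time bound is stated here in the weak form that we need.

\begin{theorem}[Oliveira--Santhanam \cite{OS}]\label{thm:OS}
There are an infinite set $S\subset\mb{N}$, a $k$-bit prime $p_k$ for each $k\in S$, and a randomized algorithm $\mc{A}$ with expected running time $2^{o(k)}$ on input $1^k$, such that for every $k\in S$ the output of $\mc{A}(1^k)$ is $p_k$ with probability 1.
\end{theorem}

\noindent Each finite sequence of coin tosses has positive probability. Hence, for $k\in S$, \emph{every} halting run of $\mc{A}(1^k)$ outputs $p_k$.

Consider the following nondeterministic one-tape Turing machine. On input $1^j$ it simulates $\mc{A}(1^k)$ for each $k$ with $A(j-1)<k\le Aj$, guessing the coin tosses. It replaces the $k$-th result by 1 unless that result is an integer in $[1,2^k)$. It then writes the product of the $A$ results in binary at the left end of the tape, least significant digit first, erases everything else, and halts. Some run halts within $2^{o(j)}$ steps. Choose $j_0$ so that for all $j\ge j_0$ some run halts within $2^j-2$ steps.

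The symbols have two tracks. On the first track each row holds an integer in binary, least significant digit first. The top row holds 0, and each other row holds one more than the row above it. This is a local condition once the carries are included in the symbols. In a square of side $2^j$ the bottom row then holds $2^j-1$, that is, the word $1^j$ followed by zeros.

The second track is the usual tableau of the machine, with time running upwards. Its input is copied from the bottom row of the first track. We require that the head never visits the last column, that a halted configuration is repeated, and that the top row is halted. After enlarging $\Sigma$ in the standard way, all these conditions involve only neighbouring symbols and the four sides. Let $\bit$ indicate the tape symbol 1.

Tilings of every level $j\ge j_0$ exist, and the output of each is the output of a halting run. Let $k\in S$ be large and put $j=\lceil k/A\rceil$. Then $p_k\in[2^{A(j-1)},2^{Aj})$ divides every output of level $j$. An output of lower level is a product of positive integers less than $2^{A(j-1)}$, so it is prime to $p_k$. \qed

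\section{Patterns that detect linear inequalities}\label{sec:tests}

\noindent Our aim in this section is to show that a pattern can check whether given points satisfy a linear inequality, to a precision far finer than the number of colours would suggest.

We assume that $p$ is large. For $t\in\mb{T}$ we write $\|t\|$ for the distance to 0, and we regard $\lfloor Kt\rfloor$ as an element of $\mb{Z}_K$. We often use the fact that a non-zero character takes values in a given arc of length $\gamma$ on a set of density at most $\gamma+1/p$. Put
\[
q=\lfloor p^{1/7}\rfloor,\qquad \sigma=2/q,\qquad \theta_i=q^i\theta_0\quad(0\le i\le6),\qquad\theta=(\theta_0,\ldots,\theta_6).
\]

\begin{lemma}\label{lem:box}
If $Q\subset\mb{T}^7$ is a product of arcs of length at least $4\sigma$, then $\theta^{-1}(Q)$ has density at least $2^{-7}\operatorname{vol}(Q)$.
\end{lemma}

\begin{proof}
Given $(t_0,\ldots,t_6)\in[0,1)^7$, let $\alpha=\sum_i\lfloor qt_i\rfloor q^{-i-1}$, so that $\|q^i\alpha-t_i\|\le1/q$ for each $i$. If $\|\theta_0(x)-\alpha\|\le1/p$, then $\|\theta_i(x)-t_i\|\le\sigma$. Thus the subgroup $\theta(G)$ is $\sigma$-dense. Let $Q'$ be a box with half the side lengths of $Q$. By averaging, some translate of $Q'$ has preimage of density at least $\operatorname{vol}(Q')$. A further translation by an element of $\theta(G)$ moves it inside $Q$ and preserves this density.
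\end{proof}

\noindent Let $\Xi$ consist of the 13 non-zero characters $\theta_0$, $\theta_i$ and $\theta_i-\theta_0$, for $i\in[6]$. Let $\Lambda$ and $K$ be large integers, to be chosen in that order. The colour of a point $x$ will be a tuple that includes a component $\kappa_\xi(x)\in\mb{Z}_K$ for each $\xi\in\Xi$.

\begin{defn}
A colouring is \emph{aligned} if there are constants $c_\xi\in\mb{T}$ such that $\kappa_\xi=\lfloor K(\xi+c_\xi)\rfloor$ for all $\xi\in\Xi$. In that case we fix such constants and put, for $i\in[6]$,
\[
\varphi_i=\theta_i+c_{\theta_i-\theta_0}+c_{\theta_0}.
\]
The \emph{coordinate} $s_i(x)\in[0,\Lambda)$ is $\Lambda$ times the representative of $\varphi_i(x)$ in $[0,1)$.
\end{defn}

\noindent Alignment will be enforced by the condition
\begin{equation}\label{eq:balanced}
\kappa(x)-\kappa(y)-\kappa(z)+\kappa(w)\in\{0,\pm1\}\qquad\text{whenever }x-y=z-w.
\end{equation}
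This holds for $\kappa=\lfloor K\xi\rfloor$. The next lemma is a robust converse, in the spirit of the description of balanced words by Morse and Hedlund \cite{MH}.

\begin{lemma}\label{lem:align}
Let $K\ge\max(2000,40/\varepsilon)$, and let $\tau>0$ and $1/p$ be sufficiently small in terms of $K$. Let $\xi$ be a non-zero character. Suppose that $\kappa:G\to\mb{Z}_K$ equals $\lfloor K\xi\rfloor$ on a set of density at least $\varepsilon$, and that \eqref{eq:balanced} fails for a proportion at most $\tau$ of the quadruples. Then for some $c\in\mb{T}$ we have $\kappa=\lfloor K(\xi+c)\rfloor$ outside a set of density $O_K(\tau^{1/4}+1/p)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:ulam}, there are a character $\xi'$ and a constant $c'$ such that $\|\kappa/K-\xi'-c'\|\le8/K$ outside a set of density $2\tau$. Hence $\|\xi-\xi'-c'\|\le9/K$ on a set of density at least $\varepsilon-2\tau>18/K+1/p$. This forces $\xi'=\xi$.

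Let $e(x)\in(-K/2,K/2]$ be congruent to $K(\xi(x)+c')-\kappa(x)$ modulo $K$. Then $|e|\le8$ outside a set of density $2\tau$. By \eqref{eq:balanced}, we have
\[
|e(x)-e(y)-e(z)+e(z-x+y)|\le1
\]
for all but a proportion $9\tau$ of the triples $(x,y,z)$. So for all but a proportion $3\sqrt\tau$ of the pairs $(x,y)$, this holds for all but a proportion $3\sqrt\tau$ of the points $z$. The last two terms cancel when we average over $z$. Putting $\gamma=6K\sqrt\tau$, we deduce that
\[
\mb{P}\big(|e(x)-e(y)|>1+\gamma\big)\le\gamma .
\]
Choose $a$ with $\mb{P}(e<a)\le\sqrt\gamma\le\mb{P}(e\le a)$. Then $\mb{P}(e>a+1+\gamma)\le\sqrt\gamma$. If $e(x)\in[a+1,a+1+\gamma]$, then the non-zero character $K\xi$ takes its value at $x$ in a fixed arc of length $\gamma$, which has probability at most $\gamma+1/p$. At all remaining points $e-a\in[0,1)$, so $\kappa=\lfloor K(\xi+c'-a/K)\rfloor$ there.
\end{proof}

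\noindent The boundaries between the colour classes of an aligned colouring are sharp. We can exploit this using auxiliary points close to these boundaries.

\begin{lemma}\label{lem:arc}
Let $m\ge2$, let $x_1,\ldots,x_m\in G$ be not necessarily distinct, and let
\[
\ell=\sum_{l=1}^m e_l\,\varphi_{i_l}(x_l),\qquad e_l\in\{\pm1\},\quad i_l\in[6].
\]
Let $J\subset\mb{T}$ be an open arc of length at least $4m/K$ with endpoints in $\frac1K\mb{Z}$. Let $(y_l,z_l,v_l,w_l)_{l\in[m]}$ be uniformly random points subject to
\begin{equation}\label{eq:aux}
v_l=x_l-y_l+z_l\quad(l\in[m]),\qquad\sum_l e_l(w_l-y_l)=0.
\end{equation}
There is a set of \emph{accepted} colourings of these $4m$ points, depending only on $K$, $J$ and the $e_l,i_l$, such that the following holds for every aligned colouring of $G$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If the points are accepted, then $\ell\in J$.
\item If $\ell\in J$ has distance at least $\rho$ from the endpoints, where $128m^2\sigma\le\rho\le1/K$, then the points are accepted with probability $\gg_m\rho^{4m-1}$.
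\end{enumerate}
\end{lemma}

\begin{proof}
Write $\wt\xi=\xi+c_\xi$ and $\psi_i=\theta_i-\theta_0$. By \eqref{eq:aux},
\begin{equation}\label{eq:terms}
\ell=\sum_{l=1}^m e_l\Big(\wt\theta_{i_l}(v_l)-\wt\theta_{i_l}(z_l)+\wt\psi_{i_l}(y_l)+\wt\theta_0(w_l)\Big).
\end{equation}
The colours of the auxiliary points confine each of the $4m$ signed terms to a half-open arc of length $1/K$. Both signs occur, so the sum of these arcs is an open arc of length $4m/K$. We accept if this arc is contained in $J$. Then (i) is clear.

For (ii), since $\rho\le1/K$, some arc $(a/K,(a+4m)/K)\subset J$ with $a\in\mb{Z}$ contains $\ell$ at distance at least $\rho$ from its endpoints. Write $\ell=a/K+4m\lambda$, with $\lambda\in[\frac{\rho}{4m},\frac1K-\frac{\rho}{4m}]$, and let $\gamma=\rho/(32m^2)$.

The points $z_l$, $y_l$ and $w_1,\ldots,w_{m-1}$ are independent and uniform. We reveal them in this order, asking that every term of \eqref{eq:terms} other than that of $w_m$ be within $\gamma$ of $\lambda$. For $z_l$ and $w_l$ this is a condition on one component of $\theta$. For $y_l$ it suffices to place $\theta_{i_l}(y_l)$ in an arc of length $\gamma$, which controls the term of $v_l$, and $\theta_0(y_l)$ in another, which then controls the term of $y_l$. By Lemma \ref{lem:box} we succeed with probability $\gg_m\gamma^{4m-1}$.

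On this event the first $4m-1$ terms lie in $(0,1/K)$. The last is within $4m\gamma<\frac{\rho}{4m}$ of $a/K+\lambda$, so it lies in $(a/K,(a+1)/K)$. The points are therefore accepted.
\end{proof}

\noindent To keep track of complexity we use the following class of linear systems.

\begin{defn}\label{def:chain}
A \emph{chain system} is a list of linear forms, each with coefficient sum 1, that is built from the empty list by steps of two kinds:
\begin{enumerate}[label=(\alph*)]
\item append a new variable $z$;
\item append $z$ and $\pm z+L$, where $z$ is a new variable and $L\ne0$ is an integer combination of forms already in the list.
\end{enumerate}
\end{defn}

\noindent Patterns on chain systems are translation-invariant, and they have complexity 1 by Lemma \ref{lem:chain}. Adjoining the points \eqref{eq:aux} to a chain system gives a chain system. Indeed, we first append the $y_l$ and $w_2,\ldots,w_{m-1}$, then the pair $w_1,w_m$, and then the pairs $z_l,v_l$.

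\begin{defn}
A \emph{rule} consists of a chain system, whose values we call the \emph{principal points}, a set of forbidden colourings of these points, and a list of inequalities
\begin{equation}\label{eq:ineq}
\sum_{l=1}^m e_l\,s_{i_l}(x_l)>b,\qquad e_l\in\{\pm1\},\quad b\in\mb{Q},
\end{equation}
where the $x_l$ are principal points, possibly repeated. We require that the list includes $0<s_i(x)<2$ for every coordinate $s_i(x)$ that occurs in it, that it has at most 200 members, and that $m\le40$.

A \emph{violation} in an aligned colouring is a choice of principal points that has a forbidden colouring and satisfies all the inequalities. It has \emph{margin} $\rho$ if each left side is at least $b+\rho$.
\end{defn}

\begin{proposition}\label{prop:rules}
There is an absolute constant $C$ with the following property. Given finitely many rules, there are $\Lambda,K_0\in\mb{N}$, depending only on their inequalities, such that if $K_0\mid K$ then each rule $R$ has an associated finite family $\mc{H}_R$ of patterns on a chain system. For large $p$ and every aligned colouring $g$, these satisfy the following.
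\begin{enumerate}[label=\textup{(\roman*)}]
\item For $H\in\mc{H}_R$, the density $t(H,g)$ is at most the density of violations of $R$.
\item If $\sqrt\sigma\le\rho\le1/K$, then the violations of $R$ with margin $\rho$ have density $O_\Lambda\big(\rho^{-C}\sum_{H\in\mc{H}_R}t(H,g)\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Adding two cancelling terms if necessary, we may assume that every sum has at least two terms. Choose $\Lambda\ge16(m+|b|)$ for every inequality. The condition $0<s_i(x)<2$ says that $\varphi_i(x)\in(0,2/\Lambda)$. Given all these conditions, \eqref{eq:ineq} is equivalent to
\[
\sum_le_l\varphi_{i_l}(x_l)\in(b/\Lambda,1/4).
\]
A margin $\rho$ gives distance at least $\rho/\Lambda$ from the endpoints of each of these arcs. Choose $K_0$ so that Lemma \ref{lem:arc} applies to all of them.

For each arc condition of $R$, adjoin a separate set of auxiliary points \eqref{eq:aux} to the principal points. Let $\mc{H}_R$ consist of all colourings of the resulting chain system in which the principal points have a forbidden colouring and every auxiliary set is accepted. Part (i) follows from Lemma \ref{lem:arc}(i). The auxiliary sets are independent given the principal points, so (ii) follows from Lemma \ref{lem:arc}(ii). The exponent is absolute because the number of inequalities and their lengths are bounded.
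\end{proof}

\section{Forcing a lift}\label{sec:forcing}

\noindent In this section we prove Proposition \ref{prop:forcing}. Fix a tile system and $\varepsilon>0$. Implied constants may depend on these, but not on $j$, $p$ or $n$.

\subsection{The family of patterns}
For $i\ge j_0$ and $a,b\in[2^i]$, the \emph{cell} $Q(i,a,b)$ is the open cube in $\mb{R}^3$ with centre $2^{-i}(1,a,b)$ and radius $2^{-i}/100$ in the maximum norm. We call $i$ its \emph{level}. The cells are disjoint and lie in $(0,2)^3$. The cells of level $i+1$ are exactly the sets
\begin{equation}\label{eq:ifs}
\tfrac12(Q+e),\qquad Q\text{ a cell of level }i,\quad e\in\{0\}\times\{0,1\}^2.
\end{equation}

Relations between cells can be read from linear inequalities. Let $u=(u_0,u_1,u_2)\in Q(i,a,b)$ and $u'\in Q(i',a',b')$, and let $(d_1,d_2)$ be one of $(0,0)$, $(1,0)$, $(0,1)$. Then $i'=i$ and $(a',b')=(a+d_1,b+d_2)$ if and only if
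\begin{equation}\label{eq:adjacent}
10|u_0'-u_0|<u_0,\qquad10|u_k'-u_k-d_ku_0|<u_0\quad(k=1,2).
\end{equation}
Similarly,
\begin{equation}\label{eq:side}
a=1\iff10|u_1-u_0|<u_0,\qquad a=2^i\iff10|u_1-1|<u_0,
\end{equation}
and likewise for $b$ and $u_2$. Whenever one of these relations between cells holds, the corresponding inequalities hold with margin $2^{-i}/2$.

We use two \emph{layers}, in which a point $x$ has the \emph{positions}
\[
\pi_1(x)=(s_1,s_2,s_3)(x),\qquad\pi_2(x)=(s_4,s_5,s_6)(x).
\]
The reason for having two is that every element of $G$ will then be the difference of a point of a given cell in layer 1 and a point of the same cell in layer 2.

The colour of $x$ consists of the components $\kappa_\xi(x)$, a symbol in $\Sigma$, and, for each layer $\lambda$, a bit saying whether $x$ is \emph{marked} and a \emph{label} $\nu_\lambda(x)\in(\frac1K\mb{Z}/\mb{Z})^2$. This determines $r$.

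A \emph{site} of a layer is a point marked in that layer. When we say in a rule that sites lie in the same cell, in neighbouring cells or on a given side, we mean that their positions satisfy \eqref{eq:adjacent} or \eqref{eq:side}. A \emph{pair} $(x,y)$ consists of a site $x$ of layer 1 and a site $y$ of layer 2 that lie in the same cell on the top side. Its \emph{difference} is $x-y$ and its \emph{value} is $\nu_1(x)-\nu_2(y)\in\mb{T}^2$. We write $v\approx v'$ if each coordinate of $v-v'$ has norm at most $4/K$.

We impose the following requirements. All positions that occur in them are assumed to lie in $(0,2)^3$.

\begin{enumerate}[label=(R\arabic*),start=0]
\item Each $\kappa_\xi$ satisfies \eqref{eq:balanced}.

\item For each layer $\lambda$:
\begin{enumerate}[label=(\alph*)]
\item if $\pi_\lambda(y)$ lies in a cell of level $j_0$, then $y$ is marked;
\item if $x,x'$ are sites in the same cell, $e\in\{0\}\times\{0,1\}^2$, and
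\[
\pi_\lambda(x)+e<2\pi_\lambda(y)<\pi_\lambda(x')+e
\]
in every coordinate, then $y$ is marked.
\end{enumerate}

\item Sites of layer 1 in neighbouring cells, or on a side, carry symbols allowed by the tile system.

\item Pairs satisfy the following.
\begin{enumerate}[label=(\alph*)]
\item If four pairs in the same cell have differences $h_1-h_2=h_3-h_4$, then their values satisfy $v_1-v_2-v_3+v_4\approx0$.
\item Suppose that two pairs with equal differences have values $(\alpha,\beta)$ and $(\alpha',\beta')$, and that the second lies in the right neighbour of the cell of the first. If a site of layer 1 in the cell of the first has a symbol with bit $k$, then $\alpha\approx\alpha'$ and $\beta\approx2\beta'+k\alpha$.
\item A pair on the right side with value $(\alpha,\beta)$ has $\beta\approx0$.
\item A pair $(x,y)$ on the left side with value $(\alpha,\beta)$ has $\beta\approx(\kappa_{\theta_0}(x)-\kappa_{\theta_0}(y))/K$.
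\end{enumerate}
\end{enumerate}

\noindent Requirements (R1)--(R3) amount to finitely many rules, whose inequalities do not depend on $K$ or $\Lambda$. Their principal points are free, except for one equation in (R3a) and one in (R3b). In those two cases the last pair is appended by a step of type (b) in Definition \ref{def:chain}. The quadruples in (R0) also form a chain system.

Take $\Lambda$ and $K_0$ from Proposition \ref{prop:rules}, and fix a multiple $K\ge\max(2000,40/\varepsilon)$ of $K_0$. Let $\mc{H}$ consist of the families $\mc{H}_R$ for all these rules, together with the coloured quadruples that contradict (R0).

\subsection{Proof of Proposition \ref{prop:forcing}(i)}
Choose a tiling $T_i$ of each level $i\ge j_0$, with $p\nmid N(T_i)$ for $i<j$. For $i<j$ let $\xi_i$ be the character with $N(T_i)\xi_i=\theta_0$. For $i\ge j$ let $\xi_i=0$. Define characters $\zeta_{i,a}$ by
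\[
\zeta_{i,2^i}=0,\qquad\zeta_{i,a}=2\zeta_{i,a+1}+\bit\big(T_i(a,2^i)\big)\xi_i\quad(1\le a<2^i).
\]
Then $\zeta_{i,1}=N(T_i)\xi_i$.

We now define $f$. Put $\kappa_\xi=\lfloor K\xi\rfloor$, so that $f$ is aligned with all $c_\xi=0$. Mark $x$ in layer $\lambda$ if and only if $\pi_\lambda(x)$ lies in some cell $Q(i,a,b)$. In that case put
\[
\nu_\lambda(x)=\tfrac1K\big(\lfloor K\xi_i(x)\rfloor,\lfloor K\zeta_{i,a}(x)\rfloor\big),
\]
and, if $\lambda=1$, give $x$ the symbol $T_i(a,b)$. The remaining components are arbitrary.

Clearly (R0) holds. Every site lies in a cell, so \eqref{eq:adjacent} and \eqref{eq:side} have their intended meanings. Hence (R1) holds by \eqref{eq:ifs}, and (R2) holds because the $T_i$ are tilings.

A pair in $Q(i,a,2^i)$ with difference $h$ has value within $1/K$ of $(\xi_i(h),\zeta_{i,a}(h))$. This gives (R3a), (R3b) and (R3c) at all levels, and (R3d) at levels $i<j$. A violation of (R3d) therefore has $0<s_1(x)<2^{1-j}$, and such points $x$ have density at most $2^{1-j}$. Proposition \ref{prop:rules}(i) completes the proof. \qed

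\subsection{Proof of Proposition \ref{prop:forcing}(ii)}
Put $M=2^j$, so that $p\ge M^B$ and $t(H,g)\le M^{-B}$ for all $H\in\mc{H}$. Call a quantity \emph{negligible} if it is $O(M^{C-B/4})$, and \emph{substantial} if it is $\gg M^{-C}$, for an absolute constant $C$. We shall increase $C$ only a bounded number of times, independently of $B$. We then fix $B>8C+14$ for the final value of $C$, and take $j_1$ large. Thus the negligible quantities below are much smaller than the substantial ones.

\smallskip
\textbf{Step 1: alignment.} By (R0) and Lemma \ref{lem:align}, we can make $g$ aligned by changing it on a set of density $O(M^{-B/4})$. Each form of each pattern is uniformly distributed on $G$, so this increases the densities $t(H,g)$ by $O(M^{-B/4})$. We keep the name $g$ for the new colouring, and from now on positions refer to its constants $c_\xi$. Put $\rho=1/(4000M)$. By Proposition \ref{prop:rules}(ii),
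\begin{equation}\label{eq:few}
\text{for each rule, the violations with margin $\rho$ have negligible density.}
\end{equation}

\smallskip
\textbf{Step 2: the marks.} Fix a layer $\lambda$. For $j_0\le i\le j$, let $D_i$ be the set of points whose position lies in a cell of level $i$, at distance greater than $4\rho$ from its boundary. Let $\mu_i$ be the density in $G$ of the unmarked points of $D_i$. By (R1a) and \eqref{eq:few}, $\mu_{j_0}$ is negligible.

Let $i<j$ and $y\in D_{i+1}$. By \eqref{eq:ifs} there is $e$ such that $u=2\pi_\lambda(y)-e$ lies in a cell of level $i$, at distance greater than $8\rho$ from its boundary. The two sets
\[
X^{\pm}=\big\{x:\ \|\pi_\lambda(x)-u\mp2\rho(1,1,1)\|_\infty<\rho\big\}
\]
are contained in $D_i$. By Lemma \ref{lem:box} they have density at least $\omega$, for some $\omega\gg M^{-3}$ independent of $i$ and $y$. If $y$ is unmarked, then any marked $x\in X^-$ and $x'\in X^+$ give a violation of (R1b) with margin $\rho$.

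Consequently, if $\mu_i\le\omega/2$, then $\mu_{i+1}$ is at most $4\omega^{-2}$ times the total density of such violations. This bound is negligible and does not depend on $i$ or $\mu_i$. In particular it is at most $\omega/2$. By induction, $\mu_j$ is negligible.

The \emph{core} of a cell is the concentric cube of half the radius. Every point whose position lies in a core of level $j$ belongs to $D_j$. So all such points are marked, apart from a set of negligible density.

\smallskip
\textbf{Step 3: the tiling.} For $a,b\in[M]$, the sites of layer 1 in the core of $Q(j,a,b)$ have substantial density, by Lemma \ref{lem:box} and Step 2. Let $T(a,b)$ be a most frequent symbol among them, and let $X_{a,b}$ be the set of those that carry it. Since $\Sigma$ is fixed, $X_{a,b}$ has substantial density.

If $T$ broke a constraint of the tile system, then the one or two corresponding sets $X_{a,b}$ would give a substantial density of violations of (R2) with margin $\rho$. This contradicts \eqref{eq:few}. Hence $T$ is a tiling of level $j$. Write $k_a=\bit(T(a,M))$.

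\smallskip
\textbf{Step 4: the lift.} For $a\in[M]$ and $h\in G$, let $P_a(h)$ be the set of pairs $(x,y)$ with difference $h$ such that $\pi_1(x)$ and $\pi_2(y)$ lie in the core of $Q(j,a,M)$. The two layers use different components of $\theta$. So, for fixed $h$, the conditions on $\pi_1(x)$ and $\pi_2(x-h)$ confine $\theta(x)$ to a box of volume $\gg M^{-6}$. By Lemma \ref{lem:box} and Step 2,
\begin{equation}\label{eq:pairs}
|P_a(h)|\gg M^{-6}|G|\qquad\text{for all }a\text{ and }h.
\end{equation}
Choose one pair from each $P_a(h)$, uniformly and independently, and let $V_a(h)=(\alpha_a(h),\beta_a(h))$ be its value. Consider the relations
\begin{gather}
V_a(h_1)-V_a(h_2)-V_a(h_3)+V_a(h_4)\approx0\qquad(h_1-h_2=h_3-h_4),\label{eq:add}\\
\alpha_a(h)\approx\alpha_{a+1}(h),\qquad\beta_a(h)\approx2\beta_{a+1}(h)+k_a\alpha_a(h)\qquad(a<M),\label{eq:horner}\\
\beta_M(h)\approx0,\qquad\|\beta_1(h)-\theta_0(h)\|\le5/K.\label{eq:ends}
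\end{gather}
We claim that each fails, in expectation, for a negligible proportion of its arguments.

For \eqref{eq:add}, the quadruples with a repeated entry have density $O(1/p)$. For the other quadruples the four pairs are chosen independently. By \eqref{eq:pairs}, each of the $|G|^7$ solutions of the equation in (R3a) therefore arises with probability $O(M^{24}|G|^{-7})$, when $(h_1,\ldots,h_4)$ is also random. A failure of \eqref{eq:add} is a violation of (R3a) with margin $\rho$, so the claim follows from \eqref{eq:few}.

For \eqref{eq:horner} we argue in the same way with (R3b), taking the additional site uniformly from $X_{a,M}$. For \eqref{eq:ends} we use (R3c) and (R3d), noting that $(\kappa_{\theta_0}(x)-\kappa_{\theta_0}(y))/K$ is within $1/K$ of $\theta_0(x-y)$. This proves the claim. Summing over $a$ costs only a factor $M$, so we can fix the pairs so that all the failure proportions are negligible at once.

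Apply Lemma \ref{lem:ulam} to \eqref{eq:add}, with $\delta=4/K$. We obtain characters $\xi_a$ and $\zeta_a$ such that, outside a negligible set, $\alpha_a$ and $\beta_a$ are within $32/K$ of constant shifts of $\xi_a$ and $\zeta_a$ respectively. By \eqref{eq:horner} and \eqref{eq:ends}, each of the characters
\[
\xi_a-\xi_{a+1},\qquad\zeta_a-2\zeta_{a+1}-k_a\xi_a,\qquad\zeta_M,\qquad\zeta_1-\theta_0
\]
is within $132/K<1/10$ of a constant outside a negligible set. A non-zero character has this property only on a set of density at most $1/5+1/p$. So all these characters vanish, and
\[
\theta_0=\zeta_1=\sum_{a=1}^{M-1}k_a2^{a-1}\xi_1=N(T)\,\xi_1 .
\]
This completes the proof of Proposition \ref{prop:forcing}. \qed

\begin{remark}
A lift recorded at level $j$ is visible in $\mb{Z}_p$ only when $2^j$ is at most a small power of $p$. The tiling must therefore name the prime $p$ in far fewer than $p$ steps. This is the role of Theorem \ref{thm:OS}, and it is the reason why we obtain only an infinite set of primes. Our construction also uses many colours and many patterns. It does not settle the following two refinements.
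\end{remark}

\begin{question}
Can induced removal fail, for one finite family of translation-invariant patterns, in $\mb{Z}_p$ for every sufficiently large prime $p$? Can it fail in groups of prime order with only two colours?
\end{question}

\appendix
\section{Auxiliary results}\label{app}

\noindent The first lemma combines the majority argument of Blum, Luby and Rubinfeld \cite{BLR} with the usual averaging proof that approximate homomorphisms are close to exact ones; see for instance \cite{Kazhdan}.

\begin{lemma}\label{lem:ulam}
Let $\delta<1/24$ and $\tau<1/6$. Suppose that $u:G\to\mb{T}$ satisfies $\|u(x)-u(y)-u(z)+u(w)\|\le\delta$ for all but a proportion $\tau$ of the quadruples with $x-y=z-w$. Then there are a character $\xi$ and a constant $c\in\mb{T}$ such that $\|u-\xi-c\|\le8\delta$ outside a set of density at most $2\tau$.
\end{lemma}

\begin{proof}
Write $\partial_hu(x)=u(x+h)-u(x)$. Fix $h$, and let $x,y,t$ be independent and uniform. Each of $(x+h,x+t,y+h,y+t)$ and $(x,x+t,y,y+t)$ is a uniformly random quadruple of the given kind. Subtracting the two inequalities, we get $\|\partial_hu(x)-\partial_hu(y)\|\le2\delta$ with probability at least $1-2\tau$. Hence for every $h$ there is $v(h)\in\mb{T}$ with
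\begin{equation}\label{eq:majority}
\mb{P}_x\big(\|\partial_hu(x)-v(h)\|>2\delta\big)\le2\tau.
\end{equation}
Since $\partial_{h+h'}u(x)=\partial_hu(x)+\partial_{h'}u(x+h)$ and $6\tau<1$, the element $v(h)+v(h')-v(h+h')$ has a representative $\gamma(h,h')\in[-6\delta,6\delta]$. The identity
\[
\gamma(h,h')+\gamma(h+h',h'')=\gamma(h',h'')+\gamma(h,h'+h'')
\]
holds modulo 1, and hence exactly, because $24\delta<1$. Put $b(h)=\mb{E}_{h'}\gamma(h,h')$. Averaging over $h''$ gives $\gamma(h,h')=b(h)+b(h')-b(h+h')$. Thus $\xi=v-b$ is a character within $6\delta$ of $v$. Averaging \eqref{eq:majority} over $h$, we find $x$ such that $\|u(x+h)-u(x)-\xi(h)\|\le8\delta$ for all but a proportion $2\tau$ of the $h$. Take $c=u(x)-\xi(x)$.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $L_1,\ldots,L_m$ be a chain system and let $p$ be large in terms of its coefficients. Then, for all 1-bounded functions $f_i:G\to\mb{C}$,
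\[
\Big|\mb{E}_x\prod_{i=1}^mf_i(L_i(x))\Big|\le\min_i\|\wh{f_i}\|_\infty .
\]
\end{lemma}

\begin{proof}
We use induction on the number of steps. A step of type (a) multiplies the average by $\wh{f_m}(0)$, so this case is clear. After a step of type (b), the average equals
\[
\sum_\xi\wh{f_{m-1}}(\mp\xi)\,\wh{f_m}(\xi)\,a(\xi),\qquad a(\xi)=\mb{E}_x\,e^{2\pi i\xi(L(x))}\prod_{l\le m-2}f_l(L_l(x)).
\]
Since $L$ is an integer combination of the earlier forms, the exponential can be absorbed into the functions $f_l$, without changing the norms $\|\wh{f_l}\|_\infty$. By induction $|a(\xi)|\le\min_{l\le m-2}\|\wh{f_l}\|_\infty$. Cauchy--Schwarz and Parseval's identity then give the required bound for $l\le m-2$.

The form $L$ is non-zero modulo $p$, so Bessel's inequality gives $\sum_\xi|a(\xi)|^2\le1$. Cauchy--Schwarz then bounds the sum by $\|\wh{f_{m-1}}\|_\infty$, and likewise by $\|\wh{f_m}\|_\infty$.
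\end{proof}

\end{document}
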